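\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Asymptotic Equivalence of Rigidity and Hyperconnectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rank of a graph in the generic $d$-dimensional rigidity matroid and its rank in the $d$-hyperconnectivity matroid agree up to a factor $1+O(d^{-1/5})$, uniformly over all graphs.
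Moreover, a graph which is independent in either matroid is independent in the other in dimension $d+O(d^{9/10})$.
This proves an asymptotic form of a conjecture of Kalai, together with its converse.
For graphs with bipartite complement, the two ranks are equal in every dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The generic rigidity matroid $\cR_d$ records the algebraic dependencies among the distances between points in $\R^d$.
Its study goes back to Maxwell, and its independent sets in the plane were characterized by Pollaczek-Geiringer and by Laman (see \cite{GSS}).
It can also be read off from the Stanley--Reisner ring of a graph, by a generic change of the commuting variables \cite{Lee,Kalai2002}.

The analogous construction with anticommuting variables was introduced by Kalai in 1985 \cite{Kalai1985}, and gives the hyperconnectivity matroid $\cH_d$.
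This matroid governs low-rank completion of skew-symmetric matrices and, on bipartite graphs, of rectangular matrices \cite{SC,KNN,Bernstein,BDGGL}.
The two matroids have the same rank on complete graphs, but they are different: for $d\geq2$, the graph $K_{d+1,d+1}$ is independent in $\cR_d$ and dependent in $\cH_d$.

A conjecture going back to Kalai \cite{Kalai1985,Kalai2002} (see also \cite{CS}) predicts that every graph which is independent in $\cH_d$ is independent in $\cR_d$.
We prove this up to a lower-order term in the dimension, and we show that to this accuracy the converse holds as well.

We first recall the definitions.
Let $G$ be a simple graph with vertex set $[n]$ and edge set $E$, and let $p_1,\ldots,p_n\in\C^d$ be \emph{generic}, meaning that their coordinates are algebraically independent over $\mathbb{Q}$.
Form two matrices, each with one row for every edge and one block of $d$ columns for every vertex.
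In the \emph{rigidity matrix}, the row of an edge $ij$ has $p_i-p_j$ in block $i$ and $p_j-p_i$ in block $j$.
In the \emph{hyperconnectivity matrix}, the row of an edge $ij$ with $i<j$ has $p_j$ in block $i$ and $-p_i$ in block $j$.
All other entries are zero.
The row matroids are $\cR_d$ and $\cH_d$, and we denote the ranks by $r_d(G)$ and $h_d(G)$.
In this notation, Kalai's conjecture reads
\begin{equation}\label{eq:kalai}
h_d(G)\leq r_d(G)\qquad\text{for all $G$ and $d$.}
\end{equation}

Our first main result compares the ranks in a fixed dimension.

\begin{theorem}\label{thm:rank}
There is an absolute constant $C$ such that for every graph $G$ and every $d\geq1$,
\begin{equation}
|r_d(G)-h_d(G)|\leq C\,d^{-1/5}\max\{r_d(G),h_d(G)\}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:rank} allows a small fraction of the edges to be lost.
Our second main result shows that no edge is lost if the dimension is increased slightly.

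\begin{theorem}\label{thm:independence}
There is an absolute constant $C$ such that, for all positive integers $d,e$ with $e\geq d+Cd^{9/10}$:
\begin{enumerate}
\item every graph which is independent in $\cH_d$ is independent in $\cR_e$;
\item every graph which is independent in $\cR_d$ is independent in $\cH_e$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither bound depends on the number of vertices.
On the other hand, both theorems have error terms, and we do not prove the exact inequality~\eqref{eq:kalai} for arbitrary graphs.
The example of $K_{d+1,d+1}$ shows that some error term is necessary in Theorem~\ref{thm:rank} and in Theorem~\ref{thm:independence}(2).
We have not optimized the exponents or the constants.
\end{remark}

Previously, Crespo Ruiz and Santos \cite{CS} showed that the two matrices define the same matroid for points on the moment curve.
Their results give~\eqref{eq:kalai} for $d=2$ and for bipartite graphs.
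Murai's theorem on algebraic shifting \cite{Murai} gives equality for chordal graphs.
For arbitrary graphs, repeatedly deleting a vertex of small degree gives the conclusions of Theorem~\ref{thm:independence} for $e\geq2d$.
We know of no earlier result which improves on the factor $2$.

We also find a new class of graphs for which there is no error term.

\begin{proposition}\label{prop:cobipartite}
If the complement of $G$ is bipartite, then $r_d(G)=h_d(G)$ for every $d\geq1$.
\end{proposition}

The main theorems are proved by treating the commuting and anticommuting problems together.
They are the symmetric and skew-symmetric parts of a single problem about rectangular matrices, so their nullities add up to at least the generic nullity of that problem.
After a random partition of the vertices, both degenerate to nearly the same collection of smaller rectangular problems.
We prove that the rectangular problem is almost invariant under random sampling, and it follows that each part accounts for at most about half of its nullity.

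The paper is organized as follows.
Section~\ref{sec:background} collects background on stresses.
Theorems~\ref{thm:rank} and~\ref{thm:independence} are proved in Section~\ref{sec:proofs}, and Proposition~\ref{prop:cobipartite} in Section~\ref{sec:cobipartite}.
Section~\ref{sec:consequences} gives consequences for algebraic shifting and matrix completion.

\section{Background}\label{sec:background}

All vector spaces are finite-dimensional and complex.
We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\preceq$ for the semidefinite order, and we identify scalars with multiples of the identity.
A \emph{$\theta$-sample} of a finite set is a random subset which contains each element independently with probability $\theta$.

For a graph $G$ on $[n]$, let
\[
\Omega_G=\{(i,j)\in[n]^2: i=j\text{ or }ij\in E\}.
\]
For an $n\times d$ matrix $P$, define the \emph{stress spaces}
\[
Y^\pm(G,P)=\{\omega\in\C^{n\times n}:\ \omega\text{ is supported on }\Omega_G,\ \ \omega^T=\pm\omega,\ \ \omega P=0\}.
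\]
Let $y_d^\pm(G)$ be the minimum of $\dim Y^\pm(G,P)$ over all $P$.
It is attained when $P$ is generic.
We have
\begin{equation}\label{eq:nullities}
y_d^-(G)=|E|-h_d(G),\qquad y_{d+1}^+(G)=|E|-r_d(G).
\end{equation}
The first identity is immediate from the definition, taking $P$ to have rows $p_1,\ldots,p_n$.
For the second, a dependency $(\omega_{ij})$ among the rows of the rigidity matrix extends uniquely, by $\omega_{ii}=-\sum_{j\neq i}\omega_{ij}$, to an element of $Y^+(G,(\mathbf 1\,|\,P))$, and every element arises in this way.
A generic $n\times(d+1)$ matrix has the form $T(\mathbf 1\,|\,P)$ with $T$ invertible and diagonal and $P$ generic, and $\omega\mapsto T\omega T$ identifies the two stress spaces.

The numbers $y_d^\pm$ do not increase on passing to a subgraph.
Each column of $P$ imposes at most $n$ conditions, so
\begin{equation}\label{eq:lipschitz}
y_{d+1}^\pm(G)\leq y_d^\pm(G)\leq y_{d+1}^\pm(G)+n.
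\end{equation}
Deleting a vertex of degree at most $d$ changes neither $y_d^-$ nor $y_{d+1}^+$.
Indeed, the corresponding row of a stress is a dependency among linearly independent rows of $P$, so it vanishes.

The rectangular problem is the bipartite rigidity of \cite{KNN}.
For $\Omega\subseteq I\times J$, let $y_{a,b}(\Omega)$ be the minimum, over $P\in\C^{I\times a}$ and $Q\in\C^{J\times b}$, of the dimension of
\begin{equation}\label{eq:rectangular}
\{M\in\C^{I\times J}:\ M\text{ is supported on }\Omega,\ \ P^TM=0,\ \ MQ=0\}.
\end{equation}
The minimum is attained at a generic pair $(P,Q)$.
It is nondecreasing in $\Omega$ and nonincreasing in $a$ and $b$.
For $\Omega=\Omega_G$ and $Q=P$, the space~\eqref{eq:rectangular} is closed under transposition, so it equals $Y^+(G,P)\oplus Y^-(G,P)$.
Therefore
\begin{equation}\label{eq:sum}
y_{d,d}(\Omega_G)\leq y_d^+(G)+y_d^-(G).
\end{equation}

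We will use the following standard fact (see \cite{Flanders}).

\begin{lemma}\label{lem:maxrank}
If $L_0$ has maximal rank in a linear space $\mathcal L$ of linear maps, then $L(\ker L_0)\subseteq\im L_0$ for all $L\in\mathcal L$.
\end{lemma}

\begin{proof}
Let $L_0x_1,\ldots,L_0x_r$ be a basis of $\im L_0$.
If $L_0x=0$ and $Lx\notin\im L_0$, then for small $t\neq0$ the map $L_0+tL$ sends $x_1,\ldots,x_r,x/t$ to linearly independent vectors, a contradiction.
\end{proof}

We also use Fischer's inequality: the determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks.
The last result of this section is needed only in Section~\ref{sec:cobipartite}.

\begin{theorem}[Skew Howe duality \cite{Howe}]\label{thm:howe}
The $\GL(n)\times\GL(n)$-module $\bigwedge^m(\C^n\otimes\C^n)$ is a direct sum of pairwise nonisomorphic simple modules $L_\lambda$, indexed by the partitions $\lambda\vdash m$ whose diagrams fit in $[n]^2$.
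The module $L_\lambda$ has highest weight vector $\bigwedge_{(i,j)\in\lambda}e_i\otimes e_j$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

We begin with arbitrary subspace arrangements.
For a finite family $(W_j)_{j\in J}$ of subspaces of a vector space $U$, let $\nu_b(W_j:j\in J)$ be the minimum, over all vectors $q_j\in\C^b$, of the nullity of
\begin{equation}\label{eq:Phi}
\Phi\colon\bigoplus_{j\in J}W_j\longrightarrow U\otimes\C^b,\qquad (x_j)\longmapsto\sum_jx_j\otimes q_j.
\end{equation}
When $U$ has a Hermitian inner product, $\Pi_j$ denotes the orthogonal projection onto $W_j$.

The first lemma finds an inner product for which the arrangement is well spread.
It is a variational argument of a standard kind (compare \cite{KN,BCCT}).

\begin{lemma}\label{lem:metric}
If $\nu_b(W_j:j\in J)=0$ and $\beta>b$, then $U$ has a Hermitian inner product for which $\sum_j\Pi_j\preceq\beta$.
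\end{lemma}

\begin{proof}
Fix a reference inner product on $U$ and unit vectors $q_j$ for which $\Phi$ is injective.
For an operator $0\prec H\preceq1$ on $U$, let $H_j$ be its compression to $W_j$, and set
\[
f(H)=\sum_j\log\det H_j-\beta\log\det H.
\]
The $H_j$ are the diagonal blocks of $\Phi^*(H\otimes1)\Phi$.
Since $H\otimes1\preceq1$, Fischer's inequality shows that the compression of $H\otimes1$ to $\im\Phi$ has determinant at least $\det(H\otimes1)$.
Applying Fischer's inequality once more, we obtain
\[
\prod_j\det H_j\geq\det\big(\Phi^*(H\otimes1)\Phi\big)\geq\det(\Phi^*\Phi)\,(\det H)^b.
\]
Thus $f(H)\to\infty$ as $\det H\to0$, and $f$ attains its minimum at some $H$.

Give $U$ the inner product $\langle\cdot,\cdot\rangle$ defined by this $H$, and let $v$ be a unit vector for it.
For $0<t<1$, the form $\langle x,x\rangle-t|\langle x,v\rangle|^2$ is also admissible, so minimality gives
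\[
\sum_j\log\big(1-t\langle\Pi_jv,v\rangle\big)-\beta\log(1-t)\geq0.
\]
Divide by $t$ and let $t\to0$.
\end{proof}

Next we show that a well-spread random arrangement nearly fills $U\otimes\C^\ell$.
The proof adapts the leave-one-out resolvent method for the Marchenko--Pastur law (see \cite{BS}).
The point is that the relative error is independent of $\dim U$ and of the dimensions of the $W_j$.

\begin{lemma}\label{lem:resolvent}
Let $U$ be a Hermitian space of dimension $N$, and let $\ell$ be a positive integer.
Suppose that $\sum_j\theta_j\Pi_j=\ell$, where $0<\theta_j\leq1$.
Let $J'$ contain each $j$ independently with probability $\theta_j$.
Then
\[
\E\,\nu_\ell(W_j:j\in J')\leq2\ell^{3/4}N.
\]
\end{lemma}

\begin{proof}
Let $\xi_j$ be the indicator of $j\in J'$, let $w_j=\dim W_j$, and let $\iota_j\colon W_j\to U$ be the inclusion.
Choose the $q_j$ uniformly from the unit sphere of $\C^\ell$, independently of each other and of $J'$.
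Define $B_j\colon W_j\to U\otimes\C^\ell$ by $B_jx=x\otimes q_j$.
Put
\[
\eta=\ell^{-1/2},\qquad T=\sum_j\xi_jB_jB_j^*,\qquad R=\eta(T+\eta)^{-1},\qquad\Gamma=\ell^{-1}\tr_2R,
\]
where $\tr_2$ is the partial trace over $\C^\ell$.
The map~\eqref{eq:Phi} for $J'$ has nullity $\sum_j\xi_jw_j-\ell N+\dim\ker T$, and $\sum_j\theta_jw_j=\ell N$.
Hence
\begin{equation}\label{eq:corank}
\E\,\nu_\ell(W_j:j\in J')\leq\E\dim\ker T\leq\E\tr R=\ell\,\E\tr\Gamma.
\end{equation}

Define $R_j$ and $\Gamma_j$ in the same way as $R$ and $\Gamma$, omitting the $j$th term of $T$.
They are independent of $(\xi_j,q_j)$.
Set
\[
A_j=(1\otimes q_j)^*R_j(1\otimes q_j),\qquad X_j=\iota_j^*A_j\iota_j=B_j^*R_jB_j,\qquad D_j=\Gamma-A_j.
\]

We first bound $D_j$.
We have $0\preceq R\preceq R_j\preceq1$, and $R_j-R$ has rank at most $w_j$.
So $0\preceq\Gamma_j-\Gamma\preceq1$ and
\[
\|\Gamma_j-\Gamma\|^2\leq\tr(\Gamma_j-\Gamma)\leq w_j/\ell.
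\]
The coordinates of a uniform unit vector $q\in\C^\ell$ satisfy $\E[\bar q_aq_b\bar q_cq_e]=(\delta_{ab}\delta_{ce}+\delta_{ae}\delta_{bc})/(\ell(\ell+1))$.
Averaging over $q_j$ alone therefore gives
\[
\E_{q_j}A_j=\Gamma_j,\qquad
\E_{q_j}A_j^2=\frac{\ell^2\Gamma_j^2+\tr_2(R_j^2)}{\ell(\ell+1)}\preceq\Gamma_j^2+\frac1\ell,
\]
so that $\E_{q_j}\|(A_j-\Gamma_j)\iota_j\|^2\leq w_j/\ell$.
Combining the two estimates,
\begin{equation}\label{eq:D}
\E\big[\|D_j\iota_j\|^2\ \big|\ \xi_j=1\big]\leq4w_j/\ell=4\eta^2w_j.
\end{equation}

If $\xi_j=1$, then $(T+\eta)R_jB_j=B_j(\eta+X_j)$.
Consequently
\[
1-R=(T+\eta)^{-1}T=\sum_j\xi_jR_jB_j(\eta+X_j)^{-1}B_j^*.
\]
Multiply on the left by $(\eta+\Gamma)\otimes1$ and take the real part of the trace:
\begin{equation}\label{eq:identity}
\ell\tr\big[(\eta+\Gamma)(1-\Gamma)\big]=\sum_j\xi_jt_j,
\qquad t_j=\operatorname{Re}\tr\big[\iota_j^*(\eta+\Gamma)A_j\iota_j(\eta+X_j)^{-1}\big].
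\end{equation}

To estimate $t_j$, drop the index $j$.
Write $A\iota=\iota X+F$, so that $\iota^*F=0$, and let $S=(\eta+X)^{-1/2}$.
Since $\Gamma=A+D$,
\[
\iota^*(\eta+\Gamma)A\iota=X(\eta+X)+F^*F+\iota^*DF+\iota^*D\iota X.
\]
We have $0\preceq XS^2\preceq1$ and $S^2\preceq\eta^{-1}$, so the Cauchy--Schwarz inequality gives
\begin{align*}
t&\geq\tr X+\|FS\|^2-\|D\iota S\|\,\|FS\|-\sqrt w\,\|D\iota\|\\
&\geq\tr X-\frac{\|D\iota\|^2}{4\eta}-\sqrt w\,\|D\iota\|.
\end{align*}
Also $\E[\tr X_j\mid\xi_j=1]=\E\tr(\Pi_j\Gamma_j)\geq\E\tr(\Pi_j\Gamma)$.
Together with~\eqref{eq:D}, this yields
\[
\E[t_j\mid\xi_j=1]\geq\E\tr(\Pi_j\Gamma)-3\eta w_j.
\]
Now take expectations in~\eqref{eq:identity}, use $\sum_j\theta_j\Pi_j=\ell$, and divide by $\ell$:
\[
\E\tr\big[(\eta+\Gamma)(1-\Gamma)\big]\geq\E\tr\Gamma-3\eta N.
\]
It follows that $\E\tr(\Gamma^2)\leq4\eta N$.
By the Cauchy--Schwarz inequality, $\E\tr\Gamma\leq2\sqrt\eta\,N$, and~\eqref{eq:corank} completes the proof.
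\end{proof}

The two lemmas combine to give the sampling property of the rectangular problem.

\begin{proposition}\label{prop:sampling}
Let $\Omega\subseteq I\times J$, let $a,k,\ell\geq1$, and let $J'$ be a $(1/k)$-sample of $J$.
Then
\[
\E\,y_{a,\ell}\big(\Omega\cap(I\times J')\big)\leq\frac1k\,y_{a,k\ell}(\Omega)+2\ell^{3/4}|I|.
\]
\end{proposition}

\begin{proof}
Fix a generic pair $P\in\C^{I\times a}$, $Q\in\C^{J\times k\ell}$, and let $q_j$ be the rows of $Q$.
Let $U=\C^I$, and let $W_j$ consist of the vectors $x$ which are supported on $\{i:(i,j)\in\Omega\}$ and satisfy $P^Tx=0$.
The space~\eqref{eq:rectangular} is then the kernel of~\eqref{eq:Phi}.

Choose a basis of each $W_j$, and then a maximal subfamily of these basis vectors whose images under $\Phi$ are independent.
This gives subspaces $W_j'\subseteq W_j$ with
\[
\nu_{k\ell}(W_j':j\in J)=0,\qquad\sum_j\dim(W_j/W_j')=y_{a,k\ell}(\Omega).
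\]
For every $J'\subseteq J$,
\[
y_{a,\ell}\big(\Omega\cap(I\times J')\big)\leq\nu_\ell(W_j:j\in J')\leq\nu_\ell(W_j':j\in J')+\sum_{j\in J'}\dim(W_j/W_j').
\]
It remains to show that $\E\,\nu_\ell(W_j':j\in J')\leq2\ell^{3/4}|I|$.

The expectation for a $\theta$-sample is a polynomial in $\theta$, so it suffices to prove this bound for $0<\theta<1/k$.
Apply Lemma~\ref{lem:metric} to the $W'_j$ with $\beta=\ell/\theta$.
The operator $\ell-\theta\sum_j\Pi_j'$ is then positive semidefinite, so it is a finite sum of projections onto lines, with coefficients in $(0,1]$.
Add these lines to the arrangement, and sample them with these coefficients as probabilities.
This cannot decrease $\nu_\ell$, and Lemma~\ref{lem:resolvent} applies to the enlarged arrangement.
\end{proof}

We now return to graphs.
The next lemma is an approximate converse of~\eqref{eq:sum}, valid for each sign separately.
Special positions adapted to a vertex partition are a familiar tool in rigidity theory; see for example \cite{KLM}.

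\begin{lemma}\label{lem:blocks}
For all $k,\ell\geq1$ and either sign,
\[
y^\pm_{(k+1)\ell}(G)\leq\frac{k+1}{2k}\,y_{k\ell,k\ell}(\Omega_G)+n+\frac{|E|}{k+1}+2(k+1)\ell^{3/4}n.
\]
\end{lemma}

\begin{proof}
Assign each vertex independently and uniformly to one of $k+1$ parts $V_0,\ldots,V_k$.
Let $P$ be block diagonal, with jointly generic blocks $P_a\in\C^{V_a\times\ell}$.
The equation $\omega P=0$ says that $\omega_{ab}P_b=0$ for every block $\omega_{ab}$ of $\omega$.
For $a<b$ we have $\omega_{ba}=\pm\omega_{ab}^T$, so for either sign the conditions on $\omega_{ab}$ are $\omega_{ab}P_b=0$ and $P_a^T\omega_{ab}=0$.
If $E_0$ is the set of edges with both ends in the same part, it follows that
\begin{equation}\label{eq:blocks}
y^\pm_{(k+1)\ell}(G)\leq n+|E_0|+\sum_{a<b}y_{\ell,\ell}\big(\Omega_G\cap(V_a\times V_b)\big).
\end{equation}
Here $\E|E_0|=|E|/(k+1)$.

Fix $a<b$.
The set $V_a$ is a $1/(k+1)$-sample of $[n]$, and given $V_a$, the set $V_b$ is a $(1/k)$-sample of its complement.
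We may therefore couple them with independent $(1/k)$-samples $I',J'$ of $[n]$ so that $V_a\subseteq I'$ and $V_b=J'\setminus V_a$.
Apply the transpose of Proposition~\ref{prop:sampling} with $J'$ fixed, and then Proposition~\ref{prop:sampling} itself:
\begin{align*}
\E\,y_{\ell,\ell}\big(\Omega_G\cap(I'\times J')\big)
&\leq\frac1k\,\E\,y_{k\ell,\ell}\big(\Omega_G\cap([n]\times J')\big)+2\ell^{3/4}\,\E|J'|\\
&\leq\frac1{k^2}\,y_{k\ell,k\ell}(\Omega_G)+\frac{4\ell^{3/4}n}{k}.
\end{align*}
This bounds the expectation of each of the $\binom{k+1}2$ summands in~\eqref{eq:blocks}.
\end{proof}

To treat all cases at once, consider the following condition on $G$ and $d\geq1$:
\begin{equation}\label{eq:hypothesis}
\min\big\{y^+_{d+1}(G),\ y^-_{d+1}(G),\ y_{d+1,d+1}(\Omega_G)\big\}=0.
\end{equation}
It is inherited by subgraphs.
By~\eqref{eq:nullities} and~\eqref{eq:lipschitz}, it holds whenever $G$ is independent in $\cR_d$ or in $\cH_d$.

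\begin{proposition}\label{prop:small}
If~\eqref{eq:hypothesis} holds, then $y_d^\pm(G)\leq416\,d^{4/5}n$ for both signs.
\end{proposition}

\begin{proof}
In each of the three cases of~\eqref{eq:hypothesis}, counting equations gives $|E|\leq(d+1)n$.
Let $k\geq2$ be the integer with $(k-1)^5\leq d<k^5$, and let $\ell=k^4$.
Then $k\ell\geq d+1$.
Put
\[
y=\max\{y^+_{k\ell}(G),\,y^-_{k\ell}(G)\}.
\]
By~\eqref{eq:sum} and~\eqref{eq:hypothesis}, we have $y_{k\ell,k\ell}(\Omega_G)\leq y$.
Hence~\eqref{eq:lipschitz} and Lemma~\ref{lem:blocks} give
\[
y-k^4n\leq\tfrac34\,y+n+k^4n+2(k+1)k^3n.
\]
Since $2(k+1)\leq3k$, we get $y\leq(20k^4+4)n\leq21k^4n$.
Finally $k\ell-d\leq k^5-(k-1)^5\leq5k^4$, so~\eqref{eq:lipschitz} gives $y_d^\pm(G)\leq26k^4n$.
The result follows because $k\leq2d^{1/5}$.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $m=\max\{r_d(G),h_d(G)\}$, and let $F$ be a subgraph with $m$ edges which is independent in $\cR_d$ or in $\cH_d$.
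Repeatedly delete vertices of degree at most $d$ from $F$.
This changes neither $y_d^-$ nor $y^+_{d+1}$, and leaves a graph which satisfies~\eqref{eq:hypothesis} and has at most $2m/d$ vertices.
By Proposition~\ref{prop:small}, both $y_d^-(F)$ and $y_{d+1}^+(F)$ are at most $832\,d^{-1/5}m$.
By~\eqref{eq:nullities}, both $r_d(G)$ and $h_d(G)$ are at least $(1-832\,d^{-1/5})m$.
\end{proof}

For the second main theorem we must remove the remaining stresses.
The idea is that a single stress in dimension $d+c$ forces a large number of stresses per vertex, on some subgraph, in dimension $d$.
The use of Lemma~\ref{lem:maxrank} below is in the spirit of the work on stress kernels in \cite{Connelly,GHT}.

\begin{proposition}\label{prop:vanishing}
If~\eqref{eq:hypothesis} holds, then $y_e^+(G)=y_e^-(G)=0$ for every integer $e\geq d+3328\,d^{9/10}$.
\end{proposition}

\begin{proof}
Suppose that $y^\epsilon_{d+c}(G)>0$ for a sign $\epsilon$ and an integer $c\geq1$.
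We show that $c<3328\,d^{9/10}$.
Passing to an induced subgraph, we may assume that $y^\epsilon_{d+c}(G-i)=0$ for every vertex $i$.

Let $P$ be a generic $n\times(d+c)$ matrix, and let $P_t$ consist of its first $t$ columns.
Write $Y_t=Y^\epsilon(G,P_t)$ and $y_t=\dim Y_t$.
Let $Z_{t,i}\subseteq\C^n$ be the space of $i$th columns of the matrices in $Y_t$, and let $Z_t=\sum_iZ_{t,i}$.
Since $\omega^T=\pm\omega$, we have $P_t^TZ_t=0$.
We establish three inequalities for $d<t\leq d+c$.

First, $Z_{d+c,i}\neq0$, since otherwise every element of $Y_{d+c}$ would be a stress of $G-i$.
For $t<d+c$, the space $Z_{t+1,i}$ lies in $Z_{t,i}$ and is annihilated by column $t+1$ of $P$.
That column does not annihilate $Z_{t,i}$, because $Z_{t,i}$ is nonzero and is defined over the field generated by the entries of $P_t$.
So the inclusions are strict, and
\begin{equation}\label{eq:first}
\dim Z_{t,i}\geq d+c-t+1.
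\end{equation}

Second, consider the matrices $M$ whose $i$th column lies in $Z_{t,i}$ for each $i$.
They are supported on $\Omega_G$ and satisfy $P_t^TM=0$.
The map $M\mapsto MP_t$ takes values in $Z_t^{\oplus t}$, and its kernel lies in $Y^+(G,P_t)\oplus Y^-(G,P_t)$.
Thus
\begin{equation}\label{eq:second}
\sum_i\dim Z_{t,i}\leq y_t^+(G)+y_t^-(G)+t\dim Z_t.
\end{equation}

Third, consider the maps $L_x\colon Y_{t-1}\to\C^n$, $\omega\mapsto\omega x$, for $x\in\C^n$.
Column $t$ of $P$ gives a map of maximal rank in this family, and its kernel is $Y_t$.
By Lemma~\ref{lem:maxrank}, its image contains $Z_t$.
Hence
\begin{equation}\label{eq:third}
\dim Z_t\leq y_{t-1}-y_t.
\end{equation}

By Proposition~\ref{prop:small}, we have $y_t^\pm(G)\leq416\,d^{4/5}n$ for all $t\geq d$.
Combining \eqref{eq:first}--\eqref{eq:third} and summing over $d<t\leq d+c$, we find that
\[
\binom{c+1}2n\leq\sum_{t=d+1}^{d+c}\big(y_t^+(G)+y_t^-(G)\big)+(d+c)y_d\leq416\,(d+3c)\,d^{4/5}n.
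\]
Therefore $c^2<3328\max\{c,d\}\,d^{4/5}$.
Whether $c\leq d$ or $c>d$, this implies $c<3328\,d^{9/10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
In both cases $G$ satisfies~\eqref{eq:hypothesis}.
For $e\geq d+3328\,d^{9/10}$, Proposition~\ref{prop:vanishing} gives $y_e^-(G)=y^+_{e+1}(G)=0$.
By~\eqref{eq:nullities}, the graph is independent in both $\cH_e$ and $\cR_e$.
\end{proof}

\section{Equality for graphs with bipartite complement}\label{sec:cobipartite}

In this section we view stresses as bilinear forms on the cokernel of $P$.
This dual description appears, for example, in \cite{BDGGL}.

Fix $1\leq s<n$, and let $m=\binom{s+1}2$.
Let $F^+$ be the space of symmetric $s\times s$ matrices, and let $F^-$ be the space of skew-symmetric $(s+1)\times(s+1)$ matrices.
Both have dimension $m$.
Padding with zeros, we regard them as subspaces of $\C^n\otimes\C^n$, with Pl\"ucker vectors $f^\pm\in\bigwedge^m(\C^n\otimes\C^n)$.
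Let $\delta=(s,s-1,\ldots,1)$.

\begin{lemma}\label{lem:staircase}
Each of $f^+$ and $f^-$ generates the $\GL(n)\times\GL(n)$-module $L_\delta$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:howe}, the module generated by $f^\pm$ is a nonempty sum of modules $L_\lambda$.
Suppose that $L_\lambda$ occurs.
Then some translate of $F^\pm$ has a nonzero Pl\"ucker coordinate at the diagram of $\lambda$, so it projects onto the coordinates in that diagram.

Let $(i,j)\in\lambda$.
The diagram contains $[i]\times[j]$, so there are vectors $a_1,\ldots,a_i$ and $b_1,\ldots,b_j$ for which the map
\[
F^\pm\longrightarrow\C^{i\times j},\qquad\omega\longmapsto(a_\alpha^T\omega b_\beta)_{\alpha,\beta},
\]
is surjective.
We may take these vectors in $\C^s$ for $F^+$, and in $\C^{s+1}$ for $F^-$.
By surjectivity they span subspaces $A$ and $B$ of dimensions $i$ and $j$, and every bilinear form on $A\cap B$ is the restriction of an element of $F^\pm$.
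For $F^+$ this forces $\dim(A\cap B)\leq1$, and for $F^-$ it forces $A\cap B=0$.
In both cases $i+j\leq s+1$.
Thus $\lambda\subseteq\delta$, and equality holds because $|\lambda|=m=|\delta|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cobipartite}]
If $d\geq n-1$, then every vertex has degree at most $d$, and both ranks equal $|E|$.
Otherwise set $s=n-d-1$.

For $P$ of full rank, $Y^\pm(G,P)$ is the space of symmetric or skew-symmetric bilinear forms $\omega$ on $\C^n/\im P$ such that $\omega(v_i,v_j)=0$ for every non-edge $ij$.
Here $v_i$ is the image of the $i$th standard basis vector.
The quotient has dimension $s$ when $P$ has $d+1$ columns, and dimension $s+1$ when $P$ has $d$ columns.
Every spanning tuple $(v_i)$ arises from some $P$.
Consequently
\[
y^+_{d+1}(G)=m-\rho^+,\qquad y^-_d(G)=m-\rho^-,
\]
where $\rho^\pm$ is the maximum over $(v_i)$ of the rank of the map which sends $\omega\in F^\pm$ to its values $\omega(v_i,v_j)$ on the non-edges.

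Choose a partition $[n]=I\sqcup J$ such that the non-edges form a subset $X\subseteq I\times J$.
Since $I$ and $J$ are disjoint, the left and right arguments of $\omega$ vary independently.
So $\rho^\pm$ is the maximum rank of the coordinate projection to $\C^X$ on a $\GL(n)\times\GL(n)$-translate of $F^\pm$.
This rank is at least $r$ if and only if some translate of $f^\pm$ has a nonzero Pl\"ucker coordinate indexed by a set containing at least $r$ elements of $X$.
That condition depends only on the module generated by $f^\pm$.
Lemma~\ref{lem:staircase} gives $\rho^+=\rho^-$, and the result follows from~\eqref{eq:nullities}.
\end{proof}

\begin{remark}
Equality can fail as soon as the complement is $3$-colorable.
The complement of $K_{3,3}$ is a pair of triangles, and $r_2(K_{3,3})=9$ while $h_2(K_{3,3})=8$.
\end{remark}

\section{Algebraic shifting and matrix completion}\label{sec:consequences}

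Let $\Delta^s(G)$ and $\Delta^e(G)$ be the symmetric and exterior algebraic shifts of $G$ in characteristic zero.
We need only the following description of them (see \cite{Kalai1985,Lee,Kalai2002}).
Both are shifted graphs on $[n]$, meaning that replacing an endpoint of an edge by a smaller vertex, other than the opposite endpoint, again gives an edge.
The number of edges meeting $[d]$ is $r_d(G)$ in $\Delta^s(G)$ and is $h_d(G)$ in $\Delta^e(G)$.

\begin{corollary}
For every graph $G$ on $n$ vertices, $\Delta^s(G)$ and $\Delta^e(G)$ differ in $O(n^{19/10})$ edges.
If the complement of $G$ is bipartite, then $\Delta^s(G)=\Delta^e(G)$.
\end{corollary}

\begin{proof}
For $d\in[n]$, put $\alpha_d=r_d(G)-r_{d-1}(G)$ and $\beta_d=h_d(G)-h_{d-1}(G)$, where $r_0=h_0=0$.
By shiftedness, the neighbors of $d$ in $\Delta^s(G)$ which exceed $d$ are $d+1,\ldots,d+\alpha_d$, and similarly for $\Delta^e(G)$ and $\beta_d$.
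Both sequences are nonincreasing, and the two graphs differ in exactly $\sum_d|\alpha_d-\beta_d|$ edges.
The second claim now follows from Proposition~\ref{prop:cobipartite}.

For the first claim, divide $[n]$ into $O(n^{1/10})$ intervals of length at most $L=\lceil n^{9/10}\rceil$.
On one such interval $[a,b]$ we have
\[
\sum_{d=a}^b|\alpha_d-\beta_d|\leq\Big|\sum_{d=a}^b(\alpha_d-\beta_d)\Big|+L(\alpha_a-\alpha_b+\beta_a-\beta_b).
\]
Indeed, the first term on the right suffices if $\alpha_d-\beta_d$ does not change sign, and the second suffices if it does.
Since $r_d(G),h_d(G)\leq dn$, Theorem~\ref{thm:rank} shows that the first term is $O(n^{9/5})$.
The second terms sum to at most $2Ln$ over all the intervals.
\end{proof}

Finally, let $\tau^+(G)$, $\tau^-(G)$ and $\tau(G)$ be the least positive integers $d$ for which $y_d^+(G)$, $y_d^-(G)$ and $y_{d,d}(\Omega_G)$, respectively, vanish.
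These are thresholds for matrix completion (see \cite{SC,BDGGL}).
The numbers $\tau^+(G)$ and $\tau(G)$ are the least ranks to which a generic partial matrix with known entries $\Omega_G$ can be completed over $\C$, with and without the requirement of symmetry.
The number $\tau^-(G)$, rounded up to an even integer, plays the same role for skew-symmetric matrices when $G$ has an edge.

\begin{corollary}
If $m$ is the smallest of $\tau^+(G)$, $\tau^-(G)$ and $\tau(G)$, then all three equal $m+O(m^{9/10})$, with an absolute implied constant.
\end{corollary}

\begin{proof}
Condition~\eqref{eq:hypothesis} holds with $d=m$.
Proposition~\ref{prop:vanishing} bounds $\tau^+(G)$ and $\tau^-(G)$, and~\eqref{eq:sum} gives $\tau(G)\leq\max\{\tau^+(G),\tau^-(G)\}$.
\end{proof}

\end{document}
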